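\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\CAP}{Cap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sn}{{\mathbb{S}^{n-1}}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Ko}{\mathcal{K}^n_o}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The isotropic $L_p$ capacitary Minkowski problem]{Uniqueness for the even isotropic $L_p$ capacitary Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isotropic $L_p$ Minkowski problem for the Newtonian capacity asks which convex bodies in $\R^n$, $n\ge 3$, have a uniform $L_p$ capacitary measure. For smooth bodies this is a nonlocal Monge--Amp\`ere equation involving the equilibrium potential. We prove that balls are the only origin-symmetric solutions for every $p>2-n$. The endpoint is sharp: for $p=2-n$ the solutions, symmetric or not, are exactly the centered ellipsoids. No smoothness is assumed, and the classification extends to non-homogeneous data. The proof rests on a concavity property of the level sets of equilibrium potentials. This property also gives a sharp Blaschke--Santal\'o type inequality for the capacity of an arbitrary convex body.
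\end{abstract}

\maketitle

\section{Introduction}

A Minkowski problem asks to recover a convex body from the first variation of a geometric functional. Its most basic uniqueness question concerns isotropic data: if the prescribed measure is uniform, must the body be a ball? For the volume, this leads to the equation
\begin{equation}\label{classical}
h^{1-p}\det(\nabla^2h+hI)=c\quad\text{on }\sn
\end{equation}
for the support function $h$, which is the isotropic case of Lutwak's $L_p$ Minkowski problem \cite{Lut93}. Firey \cite{Fir74} met the case $p=0$ in his model of worn stones, and showed that origin-symmetric solutions are balls. After work of Andrews \cite{And99}, Andrews--Guan--Ni \cite{AGN16} and others, Brendle--Choi--Daskalopoulos \cite{BCD17} proved that balls are the only solutions for $-n<p<1$. At $p=-n$ the solutions are the centered ellipsoids, by the classification of compact affine spheres (see \cite{Cal72}). Other proofs, and extensions to non-homogeneous equations, were found by Saroglou \cite{Sar22} and Ivaki--Milman \cite{IM23}.

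Potential theory has a parallel family of problems. Let $K$ be a convex body in $\R^n$, where $n\ge3$ throughout the paper. Its equilibrium potential $u$ is the continuous function on $\R^n$ satisfying
\[
\Delta u=0\ \text{ in }\R^n\setminus K,\qquad u=1\ \text{ on }K,\qquad u(y)\to0\ \text{ as }|y|\to\infty,
\]
and its Newtonian capacity is $\CAP(K)=\int_{\R^n\setminus K}|Du|^2\dd y$. Jerison \cite{Jer96} showed that the first variation of the capacity is given by the \emph{capacitary measure}
\[
\mu_K(\eta)=\int_{\nu_K^{-1}(\eta)}|Du|^2\dd\mathcal H^{n-1},\qquad \eta\subset\sn\text{ Borel},
\]
where $\nu_K$ is the Gauss map, and he solved the corresponding Minkowski problem. Zou--Xiong \cite{ZX20} studied the $L_p$ version, in which $h_K^{1-p}\dd\mu_K$ is prescribed. We refer to \cite{CNSXYZ15} and \cite[Section 10]{HYZ25} for more on these problems. This paper concerns the isotropic case. Denote by $\Ko$ the class of convex bodies containing the origin in their interiors.

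\emph{The Isotropic $L_p$ Capacitary Minkowski Problem:} Given $p\in\R$, find all $K\in\Ko$ such that, for some constant $c>0$,
\begin{equation}\label{iso}
h_K^{1-p}\dd\mu_K=c\dd\theta\quad\text{on }\sn.
\end{equation}

When $K$ is smooth and positively curved, \eqref{iso} reads
\[
h^{1-p}\,\bigl|Du(\nabla h+h\theta)\bigr|^2\det(\nabla^2h+hI)=c .
\]
It differs from \eqref{classical} by the factor $|Du|^2$, whose value at one boundary point depends on the whole body.

For $p\ge1$ the solutions are balls, by the uniqueness theorems of Caffarelli--Jerison--Lieb \cite{CJL96} and Zou--Xiong \cite{ZX20}. These theorems come from the Brunn--Minkowski inequality for capacity, which does not by itself give uniqueness when $p<1$. In that range the closest earlier work is that of Crasta--Fragal\`a \cite{CF23}. They proved that for $p=0$ a solution with centroid at the origin is a ball, and they related this case to a capacitary version of Firey's flow. We know of no published classification for any $p<0$.

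Our first result solves the even problem down to the critical exponent, which for the capacity is $2-n$.

\begin{theorem}\label{thm1}
Suppose that $K\in\Ko$ satisfies \eqref{iso}.
\begin{itemize}
\item[$(i)$] If $p>2-n$ and $K$ is origin-symmetric, then $K$ is a ball centered at the origin.
\item[$(ii)$] If $p=2-n$, then $K$ is an ellipsoid centered at the origin. Conversely, every such ellipsoid satisfies \eqref{iso} with $p=2-n$.
\end{itemize}
\end{theorem}

No regularity of $K$ is assumed. Moreover, the argument needs neither homogeneity of the equation nor the full strength of origin-symmetry. We call $K\in\Ko$ \emph{balanced} if
\begin{equation}\label{balanced}
\int_{\sn}F(h_K(\theta))\,\theta\dd\theta=0\quad\text{for every continuous }F:(0,\infty)\to\R .
\end{equation}
This holds whenever $K$ is invariant under a subgroup of $O(n)$ that fixes no nonzero vector. Examples are origin-symmetric bodies and bodies with the symmetries of a regular simplex.

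\begin{theorem}\label{thm2}
Let $g:(0,\infty)\to(0,\infty)$ be continuous and non-decreasing, and suppose that $K\in\Ko$ satisfies
\begin{equation}\label{orlicz}
\dd\mu_K=h_K^{1-n}g(h_K)\dd\theta .
\end{equation}
Assume that $K$ is balanced or that $g$ is constant. Then $K$ is an ellipsoid centered at the origin, and $g$ is constant on $[\min h_K,\max h_K]$. In particular, $K$ is a ball if $g$ is strictly increasing.
\end{theorem}

We do not remove the assumption \eqref{balanced} when $2-n<p<1$. Thus the full non-symmetric analogue of \cite{BCD17} is not obtained here.

The functional behind the critical exponent is
\begin{equation}\label{defP}
P(K)=\min_{z\in\Int K}\int_{\sn}\bigl(h_K(\theta)-\langle z,\theta\rangle\bigr)^{2-n}\dd\theta .
\end{equation}
Up to a constant factor, the integral is the $(n-2)$-th dual volume of the polar body of $K-z$. Writing $\omega_n$ for the volume of the unit ball, we have the following counterpart of the Blaschke--Santal\'o inequality.

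\begin{theorem}\label{thm3}
Every convex body $K$ in $\R^n$ satisfies
\begin{equation}\label{santalo}
\CAP(K)\,P(K)\le(n-2)(n\omega_n)^2,
\end{equation}
with equality if and only if $K$ is an ellipsoid.
\end{theorem}

By Jensen's inequality, \eqref{santalo} strengthens the classical fact that balls maximize the capacity among convex bodies of given mean width (see \cite{PS51,Bor83}). When $n=3$ and $K$ is origin-symmetric, \eqref{santalo} also follows by expressing the Newtonian energy through one-dimensional projections, a standard device (cf.\ \cite{Mat90}).

Theorem \ref{thm3} identifies the maximizers of a functional, whereas Theorem \ref{thm2} is about all critical points. For the latter we need a deformation that improves the functional to first order. We use the level sets
\[
K_t=\{u\ge t\},\qquad 0<t\le1,
\]
which expand from $K_1=K$ with the nonlocal normal speed $1/|Du|$ as $t$ decreases.

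\begin{theorem}\label{thm4}
Let $K,L\in\Ko$, and let $K_t$, $L_t$ be the level sets of their equilibrium potentials.
\begin{itemize}
\item[$(i)$] The function $t\mapsto P(K_t)$ is concave on $(0,1]$. It is affine if and only if $K$ is an ellipsoid.
\item[$(ii)$] The function $t\mapsto P\bigl(\conv(K_t\cup L_t)\bigr)$ is concave on $(0,1]$.
\end{itemize}
\end{theorem}

Part $(i)$ handles the critical exponent. Part $(ii)$, applied to balls $L$ of all radii, lets us pass to larger exponents by superposition.

Convexity of geometric quantities along convex level curves of planar harmonic functions was studied by Longinetti \cite{Lon88}. Monotone quantities along level sets in higher dimensions appear in Agostiniani--Mazzieri \cite{AM20}. Mortazavi \cite{Mor26} recently found one, built from moments of the equilibrium measure, that is constant exactly for ellipsoids. To prove Theorem \ref{thm4} we recognize the right-hand side of the Laplace equation, written for support functions, as a Dirichlet density. It is the one occurring in the local Brunn--Minkowski inequality for the polar body, evaluated on the velocity vector of the level sets. Summing a Poincar\'e-type inequality over the components of a vector field is a technique used by Ivaki--Milman \cite{IM23} for \eqref{classical}, and by Nakamura--Tsuji \cite{NT24} for the volume product under the heat flow. The formulation of Theorem \ref{thm2} by a monotonicity condition relative to the critical power follows \cite{Sar22,IM23}.

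Section \ref{sec2} collects the facts we use from convex geometry and potential theory. In Section \ref{sec3} we show that $P$ is concave along every family of convex bodies satisfying a certain differential inequality. Section \ref{sec4} applies this to level sets and proves Theorems \ref{thm4} and \ref{thm3}. Theorems \ref{thm2} and \ref{thm1} are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

A convex body is a compact convex set with interior points; our general reference is \cite{Sch14}. We write $B_r$ for the closed ball of radius $r$ about the origin and $\dd\theta$ for the Lebesgue measure on $\sn$. The support function of $K$ is $h_K(\theta)=\max_{y\in K}\langle y,\theta\rangle$, and the support function of $\conv(K\cup L)$ is $\max\{h_K,h_L\}$.

Euclidean derivatives are denoted by $D$ and spherical ones by $\nabla$. Subscripts $i,j,l$ indicate covariant derivatives in a local orthonormal frame $e_1,\dots,e_{n-1}$ on $\sn$, and repeated indices are summed. A smooth function $h$ on $\sn$ is the support function of a smooth convex body of positive Gauss curvature if and only if the matrix
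\[
b_{ij}=b_{ij}[h]=h_{ij}+h\delta_{ij}
\]
is everywhere positive definite. We then say that the body is of class $C^\infty_+$, and write $(b^{ij})$ for the inverse matrix. The boundary point with outer normal $\theta$ is $X=\nabla h+h\theta$, and
\begin{equation}\label{Xi}
X_i=b_{ij}e_j .
\end{equation}
The matrix $b$ does not change when the body is translated.

We shall use Hilbert's local form of the Brunn--Minkowski inequality (see \cite{And97,KM22,IM23}). Let $M\in\Ko$ be of class $C^\infty_+$ with support function $k$. Put $\beta=b[k]$, and let $V$ be the measure on $\sn$ with density $k\det\beta$. If $f$ is smooth and $\int f\dd V=0$, then
\begin{equation}\label{hilbert}
\int_{\sn}k\,\beta^{ij}f_if_j\dd V\ge(n-1)\int_{\sn}f^2\dd V,
\end{equation}
with equality if and only if $f(\eta)=\langle\xi,\eta\rangle/k(\eta)$ for some $\xi\in\R^n$.

We turn to capacity. Let $R(K)$ be the radius of a ball with the same capacity as $K$. Then
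\begin{equation}\label{asymp}
\CAP(K)=(n-2)n\omega_nR(K)^{n-2},\qquad \lim_{|y|\to\infty}|y|^{n-2}u(y)=R(K)^{n-2}.
\end{equation}
For an arbitrary convex body $K$, the gradient $Du$ has non-tangential boundary values in $L^2(\partial K)$, so $\mu_K$ is a finite measure. Jerison \cite{Jer96} (see also \cite{CNSXYZ15}) proved that, for all convex bodies $K$ and $L$,
\[
\int_{\sn}h_K\dd\mu_K=(n-2)\CAP(K),\qquad
\frac{\dd}{\dd\varepsilon}\Big|_{\varepsilon=0^+}\CAP(K+\varepsilon L)=\int_{\sn}h_L\dd\mu_K .
\]
Translating $L$ in the second formula gives
\begin{equation}\label{centroid}
\int_{\sn}\theta\dd\mu_K(\theta)=0 .
\end{equation}
Borell's inequality \cite{Bor83} states that $R(K+L)\ge R(K)+R(L)$. Together with Jerison's formulas it yields
\begin{equation}\label{mink}
\int_{\sn}(h_L-h_K)\dd\mu_K\ge0\qquad\text{whenever }R(L)=R(K).
\end{equation}

Finally, we recall the theorem of Gabriel \cite{Gab57} and Lewis \cite{Lew77} (see also \cite{Kor90}). In a bounded convex ring, the harmonic function equal to $1$ on the inner boundary and to $0$ on the outer boundary has no critical points, and its level surfaces are convex with positive principal curvatures. The equilibrium potential $u$ of $K$ is the increasing limit of such functions for the rings $\Int B_j\setminus K$, so each $K_t$ is convex. Applying the theorem again in the rings $\Int K_\tau\setminus K$, we see that $Du\ne0$ outside $K$ and that $K_t$ is of class $C^\infty_+$ for $0<t<1$.

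\section{Concavity of the polar functional}\label{sec3}

This section does not involve harmonic functions. We first transfer \eqref{hilbert} to the polar body, and then use it to compute the second variation of $P$.

\subsection{A Poincar\'e inequality}

The following lemma is an instance of the duality between a convex body and its polar in centro-affine geometry; see Milman \cite{Mil25}.

\begin{lemma}\label{poincare}
Let $K\in\Ko$ be of class $C^\infty_+$ with support function $h$. If $w$ is smooth and $\int_{\sn}wh^{-n}\dd\theta=0$, then
\begin{equation}\label{polarP}
\int_{\sn}h^{1-n}b^{ij}w_iw_j\dd\theta\ge(n-1)\int_{\sn}h^{-n}w^2\dd\theta,
\end{equation}
with equality if and only if $w=\langle\xi,X\rangle$ for some $\xi\in\R^n$.
\end{lemma}

\begin{proof}
Let $M$ be the polar body of $K$, which is also of class $C^\infty_+$, and use the notation of \eqref{hilbert}. The point $Y=\theta/h(\theta)$ lies on $\partial M$, and its outer normal is $\eta=X/|X|$. The map $\theta\mapsto\eta$ is a diffeomorphism of $\sn$, and $X=\eta/k(\eta)$.

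By \eqref{Xi}, the bilinear form $\langle\dd X,\dd Y\rangle$ equals $b_{ij}/h$ in the variable $\theta$. Exchanging the roles of $K$ and $M$ shows that it equals $\beta_{ij}/k$ in the variable $\eta$. Hence, if $f(\eta)=w(\theta)$,
\[
k\,\beta^{ij}f_if_j=h\,b^{ij}w_iw_j .
\]
Also, $h^{-n}\dd\theta$ and $\dd V(\eta)$ both represent the measure $\langle Y,\eta\rangle\dd\mathcal H^{n-1}$ on $\partial M$, in the radial and in the normal parametrization respectively. Thus \eqref{hilbert} and its equality case turn into the assertion.
\end{proof}

\subsection{The second variation of $P$}

We begin by checking that the minimum in \eqref{defP} is attained.

\begin{lemma}\label{center}
For each convex body $K$, the minimum in \eqref{defP} is attained at a unique point $z(K)\in\Int K$. It is the only $z\in\Int K$ with
\begin{equation}\label{centereq}
\int_{\sn}\bigl(h_K-\langle z,\theta\rangle\bigr)^{1-n}\theta\dd\theta=0 .
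\end{equation}
Moreover, $P$ is translation invariant, homogeneous of degree $2-n$, and continuous in the Hausdorff metric.
\end{lemma}

\begin{proof}
Denote the integral in \eqref{defP} by $I(z)$, and allow $z\in K$. The function $I:K\to(0,\infty]$ is lower semicontinuous by Fatou's lemma, so it has a minimum point $z_0$. In $\Int K$ it is smooth with positive definite Hessian.

Suppose that $z_0\in\partial K$. Fix $z_1\in\Int K$, and put $z_\lambda=(1-\lambda)z_0+\lambda z_1$ and $f_\lambda=h_K-\langle z_\lambda,\theta\rangle$. Since $I(z_0)<\infty$, we have $f_0>0$ almost everywhere. By convexity and monotone convergence,
\[
\lim_{\lambda\to0^+}\frac{I(z_\lambda)-I(z_0)}{\lambda}
=(n-2)\Bigl(I(z_0)-\int_{\sn}f_1f_0^{1-n}\dd\theta\Bigr).
\]
The function $f_0$ is Lipschitz and vanishes at some point of $\sn$, so $\int f_0^{1-n}\dd\theta=\infty$. As $\min f_1>0$, the limit is $-\infty$, contrary to the minimality of $z_0$. Hence $z_0\in\Int K$. It is the only critical point of $I$, and \eqref{centereq} is the equation $DI(z)=0$.

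Translation invariance and homogeneity are clear, and $K\subset L$ implies $P(K)\ge P(L)$. If $K\in\Ko$ and $L$ is close to $K$, then $(1-\varepsilon)K\subset L\subset(1+\varepsilon)K$. This gives continuity.
\end{proof}

Let $J$ be an open interval. We call a smooth function $H$ on $\sn\times J$ \emph{admissible} if $b=b[H(\cdot,t)]$ is positive definite and
\begin{equation}\label{sub}
\mathcal F[H]:=H_{tt}-b^{ij}\bigl(H_t^2\delta_{ij}+H_{ti}H_{tj}\bigr)\ge0
\end{equation}
everywhere. The next lemma is the main step of the paper.

\begin{lemma}\label{concave}
Let $H$ be admissible, and let $N_t$ be the convex body with support function $H(\cdot,t)$. Then $\Phi(t)=P(N_t)$ is smooth and $\Phi''\le0$. If $\Phi''(t_0)=0$ and $H_t(\cdot,t_0)<0$, then $N_{t_0}$ is an ellipsoid.
\end{lemma}

\begin{proof}
The point $z(t)=z(N_t)$ depends smoothly on $t$ by the implicit function theorem. Put $k=H-\langle z(t),\theta\rangle$, which is the support function of $N_t-z(t)\in\Ko$. From \eqref{centereq} and its derivative in $t$,
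\begin{equation}\label{orth}
\int_{\sn}k^{1-n}\theta\dd\theta=0,\qquad\int_{\sn}k^{-n}k_t\,\theta\dd\theta=0 .
\end{equation}
Differentiate $\Phi=\int k^{2-n}\dd\theta$ twice. The first identity in \eqref{orth} removes the term containing $z''$, and we obtain
\begin{equation}\label{second}
-\frac{\Phi''}{n-2}=\int_{\sn}k^{1-n}H_{tt}\dd\theta-(n-1)\int_{\sn}k^{-n}k_t^2\dd\theta .
\end{equation}

Consider the $\R^n$-valued function $W=H_t\,\theta$. Since $W_i=H_{ti}\theta+H_te_i$,
\[
H_{tt}=\mathcal F[H]+b^{ij}\langle W_i,W_j\rangle .
\]
Let $m\in\R^n$ be the mean of $W$ with respect to $k^{-n}\dd\theta$. Since $b[k]=b[H]$, Lemma \ref{poincare} applied to each component of $W-m$ gives
\[
\mathcal D:=\int_{\sn}k^{1-n}b^{ij}\langle W_i,W_j\rangle\dd\theta-(n-1)\int_{\sn}k^{-n}|W-m|^2\dd\theta\ge0 .
\]
Write $m^\top=m-\langle m,\theta\rangle\theta$. Splitting $W-m$ into its radial and tangential parts, we find
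\[
|W-m|^2=\bigl(k_t+\langle z'-m,\theta\rangle\bigr)^2+|m^\top|^2 .
\]
When the square is expanded and integrated against $k^{-n}\dd\theta$, the mixed term vanishes by the second identity in \eqref{orth}. Therefore \eqref{second} becomes
\begin{multline}\label{identity}
-\frac{\Phi''}{n-2}=\int_{\sn}k^{1-n}\mathcal F[H]\dd\theta+\mathcal D\\
+(n-1)\int_{\sn}k^{-n}\bigl(\langle z'-m,\theta\rangle^2+|m^\top|^2\bigr)\dd\theta .
\end{multline}
All terms on the right are non-negative, so $\Phi''\le0$.

Suppose now that $\Phi''(t_0)=0$ and $H_t(\cdot,t_0)<0$, and fix $t=t_0$. Then $m=0$ and $\mathcal D=0$. By the equality case of Lemma \ref{poincare}, there is a constant $n\times n$ matrix $A$ such that
\begin{equation}\label{linear}
H_t\,\theta=AX,\qquad X=\nabla k+k\theta .
\end{equation}
Differentiate along $e_i$, use \eqref{Xi}, and take the tangential part. This gives
\[
\langle Ae_j,e_l\rangle=H_t\,b^{jl}.
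\]
So the bilinear form $\langle A\,\cdot,\cdot\rangle$ is symmetric and negative definite on every hyperplane $\theta^\perp$. Since $n\ge3$, any two vectors lie in such a hyperplane. Hence $A$ is symmetric and negative definite. By \eqref{linear} and \eqref{Xi},
\[
\nabla_i\langle AX,X\rangle=2H_t\langle\theta,X_i\rangle=0 .
\]
Thus a definite quadratic form is constant on the boundary of $N_{t_0}-z(t_0)$, and $N_{t_0}$ is an ellipsoid.
\end{proof}

Admissibility is preserved by Firey's $L_q$ addition. For Minkowski addition, statements of this type go back to \cite{Bor83,LS07}.

\begin{lemma}\label{firey}
If $f$ and $\tilde f$ are positive and admissible on $\sn\times J$, then so is $H=(f^q+\tilde f^q)^{1/q}$ for every $q>1$.
\end{lemma}

\begin{proof}
Fix a point $(\theta_0,t_0)$, at which all derivatives below are evaluated. For $v\in\R^{n-1}$ and a symmetric $(n-1)\times(n-1)$ matrix $T$, define
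\[
\mathcal L_{v,T}\,\varphi=\varphi_{tt}+2v_i\varphi_{ti}+b_{ij}[\varphi]v_iv_j+2\varphi_t\tr T+\tr\bigl(T\,b[\varphi]\,T\bigr).
\]
This expression is linear in $\varphi$. If $b[\varphi]$ is positive definite, completing the squares gives
\begin{equation}\label{bellman}
\mathcal F[\varphi]=\min_{v,T}\mathcal L_{v,T}\,\varphi .
\end{equation}

By H\"older's inequality there are constants $\alpha,\tilde\alpha>0$ such that $\psi=H-\alpha f-\tilde\alpha\tilde f$ is non-negative and vanishes at $(\theta_0,t_0)$. At that point the first derivatives of $\psi$ vanish and its Hessian in $(\theta,t)$ is positive semidefinite. Hence $b[\psi]\ge0$ and $\mathcal L_{v,T}\,\psi\ge0$ for all $v$ and $T$. It follows that $b[H]\ge\alpha b[f]+\tilde\alpha b[\tilde f]>0$, and that
\[
\mathcal L_{v,T}H\ge\alpha\mathcal L_{v,T}f+\tilde\alpha\mathcal L_{v,T}\tilde f\ge\alpha\mathcal F[f]+\tilde\alpha\mathcal F[\tilde f]\ge0 .
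\]
By \eqref{bellman}, $\mathcal F[H]\ge0$.
\end{proof}

\section{The flow by level sets and related functionals}\label{sec4}

In this section $K\in\Ko$, $u$ is its equilibrium potential, and $h(\cdot,t)$ is the support function of $K_t$. We set
\[
s=s(t)=t^{-1/(n-2)},\qquad\bar h(\cdot,t)=h(\cdot,t)/s .
\]
The equilibrium potential of $K_t$ is $\min\{u/t,1\}$. So by \eqref{asymp} and the homogeneity of $P$, the body $\bar K_t=s^{-1}K_t$, whose support function is $\bar h(\cdot,t)$, satisfies
\begin{equation}\label{scaling}
R(\bar K_t)=R(K),\qquad P(\bar K_t)=P(K_t)/t .
\end{equation}
For a ball we have $(B_r)_t=B_{rs}$.

The form that the Laplace equation takes for $h$ is well known (see \cite{Lon88,LS07}). We include the short derivation.

\begin{lemma}\label{equation}
The function $h$ is smooth on $\sn\times(0,1)$, with $h_t=-1/|Du|$ and $\mathcal F[h]=0$. In particular, $h$ is admissible.
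\end{lemma}

\begin{proof}
By the last paragraph of Section \ref{sec2}, the map $y\mapsto(-Du/|Du|,u)$ is a diffeomorphism from $\R^n\setminus K$ onto $\sn\times(0,1)$. Its inverse is $X=\nabla h+h\theta$, and $h=\langle X,\theta\rangle$ is smooth. Differentiating $u(X)=t$ in $t$ gives $-|Du|h_t=1$, that is,
\[
Du(X)=\theta/h_t .
\]
Differentiating this identity along $e_i$ and in $t$, we get
\[
b_{ij}\,D^2u\,e_j=\frac{e_i}{h_t}-\frac{h_{ti}}{h_t^2}\,\theta,\qquad
D^2u\,(h_{tj}e_j+h_t\theta)=-\frac{h_{tt}}{h_t^2}\,\theta .
\]
The first formula gives $\langle D^2u\,e_j,e_j\rangle=b^{jj}/h_t$ and $\langle D^2u\,e_j,\theta\rangle=-b^{ij}h_{ti}/h_t^2$. The second then gives
\[
h_t^3\langle D^2u\,\theta,\theta\rangle=b^{ij}h_{ti}h_{tj}-h_{tt}.
\]
Hence $0=h_t^3\Delta u=-\mathcal F[h]$.
\end{proof}

Next we describe the behavior at the two ends of the interval. No smoothness of $K$ is needed.

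\begin{lemma}\label{ends}
Let $r_0=\min h_K$ and $r_1=\max h_K$.
\begin{itemize}
\item[$(i)$] $r_0\le\bar h\le r_1$ on $\sn\times(0,1]$.
\item[$(ii)$] $\bar h(\cdot,t)\to R(K)$ uniformly as $t\to0^+$.
\item[$(iii)$] There is a constant $C$ such that $|\bar h(\cdot,t)-h_K|\le C(1-t)$ for $\frac12\le t\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $B_{r_0}\subset K\subset B_{r_1}$, the maximum principle gives $B_{r_0s}\subset K_t\subset B_{r_1s}$, which is $(i)$. Part $(ii)$ follows from \eqref{asymp}.

As $u<1$ outside $K$, the bodies $K_t$ decrease to $K$ when $t\to1^-$. So $h(\theta,\cdot)$ is continuous and non-increasing on $(0,1]$. It is also convex, because $\mathcal F[h]=0$ implies $h_{tt}\ge0$. Consequently, for $\frac12\le t\le1$,
\[
0\le h(\theta,t)-h_K(\theta)\le2(1-t)\bigl(h(\theta,\tfrac12)-h_K(\theta)\bigr).
\]
Since $s(t)=1+O(1-t)$, this proves $(iii)$.
\end{proof}

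For ellipsoids everything is explicit.

\begin{lemma}\label{ellipsoid}
Let $K$ be an ellipsoid centered at the origin. Then $\dd\mu_K=c\,h_K^{1-n}\dd\theta$ for some $c>0$, and $t\mapsto P(K_t)$ is affine.
\end{lemma}

\begin{proof}
Write $h_K^2=\langle S\theta,\theta\rangle$ with $S$ positive definite, and put $S_\lambda=S+\lambda I$. We recall the classical formula for $u$. For $y\notin\Int K$, define $\lambda(y)\ge0$ by $\langle S_\lambda^{-1}y,y\rangle=1$. Implicit differentiation gives
\[
|D\lambda|^2=\frac4{|S_\lambda^{-1}y|^2},\qquad\Delta\lambda=\frac{2\tr S_\lambda^{-1}}{|S_\lambda^{-1}y|^2}.
\]
Hence $\int_{\lambda(y)}^\infty(\det S_\tau)^{-1/2}\dd\tau$ is harmonic, and outside $K$ the potential $u$ is a constant multiple of it. It follows that
\[
h^2=\langle S_{\lambda(t)}\theta,\theta\rangle,\qquad h_t=\frac{\lambda'(t)}{2h},\qquad X=\frac{S_{\lambda(t)}\theta}{h},
\]
where $\lambda(t)$ is smooth on $(0,1]$, with $\lambda'<0$ and $\lambda(1)=0$.

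On $\partial K$, therefore, $|Du|=-1/h_t$ is a constant multiple of $h_K$. Since $\det b[h_K]=h_K^{-n-1}\det S$, the density $|Du|^2\det b[h_K]$ of $\mu_K$ is a constant multiple of $h_K^{1-n}$.

Now apply \eqref{identity} with $H=h$. By symmetry, $z(t)=0$ and $m=0$. The field $W=\frac12\lambda'S_\lambda^{-1}X$ is linear in $X$, so $\mathcal D=0$ by Lemma \ref{poincare}. As $\mathcal F[h]=0$, the right-hand side of \eqref{identity} vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Both functions are continuous at $t=1$ by Lemmas \ref{center} and \ref{ends}, so it suffices to work on $(0,1)$.

The concavity in $(i)$ follows from Lemmas \ref{equation} and \ref{concave}. If $P(K_t)$ is affine, then Lemma \ref{concave} shows that $K_t$ is an ellipsoid for every $t<1$. The convex body $K$ is the limit of these ellipsoids, so it is an ellipsoid as well. The converse follows from Lemma \ref{ellipsoid} and translation invariance.

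For $(ii)$, let $N_t^q$ be the body with support function $(h_{K_t}^q+h_{L_t}^q)^{1/q}$. By Lemmas \ref{equation}, \ref{firey} and \ref{concave}, the function $t\mapsto P(N_t^q)$ is concave. As $q\to\infty$, we have $N_t^q\to\conv(K_t\cup L_t)$ for each $t$. Since $P$ is continuous, concavity passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
After a translation we may assume that $K\in\Ko$. By \eqref{scaling} and Lemmas \ref{center} and \ref{ends}$(ii)$,
\[
\lim_{t\to0^+}\frac{P(K_t)}t=P(B_{R(K)})=n\omega_nR(K)^{2-n}.
\]
In particular, the concave function $P(K_t)$ tends to $0$ as $t\to0^+$, so $P(K_t)/t$ is non-increasing. Hence $P(K)\le n\omega_nR(K)^{2-n}$, which is \eqref{santalo} by \eqref{asymp}. Equality holds exactly when $P(K_t)/t$ is constant, that is, when $P(K_t)$ is affine. By Theorem \ref{thm4}$(i)$, this happens exactly for ellipsoids.
\end{proof}

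\section{Solutions to the isotropic capacitary Minkowski problem}\label{sec5}

We estimate one functional along the normalized level sets $\bar K_t$ in two ways. Equation \eqref{orlicz} shows that it does not increase to first order as $t$ decreases from $1$. Theorem \ref{thm4} shows that it does, unless $K$ is an ellipsoid.

\begin{proof}[Proof of Theorem \ref{thm2}]
We keep the notation of Section \ref{sec4}. If $r_0=r_1$ there is nothing to prove, so let $r_0<r_1$. For $\sigma\in[r_0,r_1]$, define
\[
\Psi(\sigma)=g(r_0)\,\sigma^{2-n}+\int_{r_0}^{r_1}\max\{\sigma,r\}^{2-n}\dd g(r),
\]
where $\dd g$ is the non-negative Stieltjes measure of $g$. Since $g$ is continuous, $\Psi$ is of class $C^1$ and
\begin{equation}\label{Psi}
\Psi'(\sigma)=-(n-2)\,\sigma^{1-n}g(\sigma).
\end{equation}
By Lemma \ref{ends}$(i)$, we may set
\[
E(t)=\int_{\sn}\Psi\bigl(\bar h(\theta,t)\bigr)\dd\theta,\qquad0<t\le1 .
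\]

\emph{Step 1: an upper bound.}
By Lemma \ref{ends}$(iii)$, the uniform continuity of $\Psi'$, \eqref{Psi} and \eqref{orlicz}, we have, as $t\to1^-$,
\[
E(t)-E(1)=-(n-2)\int_{\sn}\bigl(\bar h(\cdot,t)-h_K\bigr)\dd\mu_K+o(1-t).
\]
Since $R(\bar K_t)=R(K)$, the integral is non-negative by \eqref{mink}. Thus
\begin{equation}\label{upper}
\limsup_{t\to1^-}\frac{E(t)-E(1)}{1-t}\le0 .
\end{equation}

\emph{Step 2: a lower bound.}
Under either hypothesis of the theorem,
\[
\int_{\sn}h_K^{1-n}\theta\dd\theta=0 .
\]
This follows from \eqref{balanced} if $K$ is balanced, and from \eqref{centroid} if $g$ is constant. By Lemma \ref{center}, $z(K)=0$ and $P(K)=\int h_K^{2-n}\dd\theta$. Using \eqref{defP} and \eqref{scaling}, we get
\begin{equation}\label{layer0}
\int_{\sn}\bar h(\cdot,t)^{2-n}\dd\theta-\int_{\sn}h_K^{2-n}\dd\theta\ge\frac{P(K_t)}t-P(K).
\end{equation}

Suppose next that $K$ is balanced, and fix $r>0$. By \eqref{balanced} and Lemma \ref{center}, $z(\conv(K\cup B_r))=0$. Theorem \ref{thm4}$(ii)$ with $L=B_r$ says that
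\[
\Phi_r(t)=P\bigl(\conv(K_t\cup B_{rs})\bigr)
\]
is concave on $(0,1]$. Being non-negative, it satisfies $\Phi_r(t)\ge t\,\Phi_r(1)$. Therefore
\begin{equation}\label{layerr}
\begin{split}
\int_{\sn}\max\{\bar h(\cdot,t),r\}^{2-n}\dd\theta
&\ge P\bigl(\conv(\bar K_t\cup B_r)\bigr)=\frac{\Phi_r(t)}t\\
&\ge\Phi_r(1)=\int_{\sn}\max\{h_K,r\}^{2-n}\dd\theta .
\end{split}
\end{equation}

Multiply \eqref{layer0} by $g(r_0)$ and add the integral of \eqref{layerr} with respect to $\dd g(r)$. If $g$ is constant, then $\dd g=0$ and \eqref{layerr} is not needed. In both cases we obtain
\begin{equation}\label{lower}
E(t)-E(1)\ge\frac{g(r_0)}t\,\delta(t),\qquad\text{where }\delta(t)=P(K_t)-tP(K).
\end{equation}

\emph{Step 3: conclusion.}
By Theorem \ref{thm4}$(i)$, the function $\delta$ is concave and non-negative on $(0,1]$, and $\delta(1)=0$. Hence $\delta(t)/(1-t)$ is non-negative and non-decreasing on $(0,1)$. By \eqref{upper} and \eqref{lower}, its limit as $t\to1^-$ is at most $0$. So $\delta\equiv0$, and $K$ is an ellipsoid by Theorem \ref{thm4}$(i)$. Its center is $z(K)=0$.

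Comparing \eqref{orlicz} with Lemma \ref{ellipsoid}, we see that $g(h_K)$ is constant on $\sn$. Thus $g$ is constant on $[r_0,r_1]$. If $g$ is strictly increasing, this is possible only when $r_0=r_1$, that is, when $K$ is a ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Equation \eqref{iso} is \eqref{orlicz} with $g(\sigma)=c\,\sigma^{n+p-2}$. For $p>2-n$ this function is strictly increasing, and origin-symmetric bodies are balanced. For $p=2-n$ it is constant. So both classifications follow from Theorem \ref{thm2}. The converse in $(ii)$ is contained in Lemma \ref{ellipsoid}.
\end{proof}

\end{document}
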